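\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\title{How many logarithms do random samples cost? Sharp rates for the nonlinear recovery of functions of mixed smoothness}
\author{Claude}
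\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the Sobolev space $W^r_p(\T^d)$ of dominating mixed smoothness with $1<p<2$, compressed sensing is known to outperform every linear sampling method once $d$ is large. How much can be gained has remained open, since the known upper and lower bounds differ by a logarithmic factor whose exponent grows with $d$. We settle this problem for $m$ independent uniform samples. For all $d\ge2$, $r>1/p$ and $p<q<\infty$, the smallest worst-case error in $L_q$ is, with high probability, of exact order
\[
\left(m^{-1}(\log m)^{\max\{1,(d-1)(p-1)\}}\right)^{r-1/p+1/q}.
\]
When $(d-1)(p-1)\ge1$ we also find the exact order in the uniform norm. For every $d\ge3$ the result improves the best known bounds for optimally placed points as well. The proof treats the coarse wavelet levels as saturated, which reduces the problem to a very small number of coefficients at the remaining levels.
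\end{abstract}

\section{Introduction}

Let $W^r_p$ be the space of periodic functions of $d$ variables whose mixed derivatives, up to order $r$ in each variable, lie in $L_p$. A classical problem is to recover such a function in the $L_q$-norm from $m$ of its values \cite{DTU,DTsurvey,KUsurvey}. The smallest possible worst-case error over the unit ball is the \emph{sampling number} $\varrho_m$. We write $\varrho_m^{\mathrm{lin}}$ if the reconstruction has to be linear. Throughout this paper,
\begin{equation}\label{params}
d\ge2,\qquad 1<p<2,\qquad p<q\le\infty,\qquad r>\frac1p,\qquad t=r-\frac1p+\frac1q .
\end{equation}
The algebraic rate of both quantities is $m^{-t}$, as in one variable. The dimension therefore affects the order only through a power of $\log m$. For linear methods and $q\le2$ this power is known, and sparse grids attain it \cite{BU}:
\begin{equation}\label{linrate}
\varrho_m^{\mathrm{lin}}\asymp m^{-t}(\log m)^{(d-1)t}.
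\end{equation}

\subsection{A gap}

Jahn, Ullrich and Voigtlaender \cite{JUV} discovered that \eqref{linrate} can be beaten by applying $\ell^1$-minimization to random samples. After a refinement by Dai and Temlyakov \cite{DT} (see also \cite[\S7.1]{DTsurvey}), the bounds for $q=2$ are
\begin{equation}\label{oldrate}
m^{-t}\lesssim\varrho_m\lesssim m^{-t}(\log m)^{(d-1)(r+1-2/p)+3t}.
\end{equation}
The upper bound improves on \eqref{linrate} only for large $d$. The lower bound comes from hiding a single bump between the sample points. For random points the same argument gives $(\log m/m)^t$, which still does not involve $d$. This leaves three questions.
\begin{enumerate}
\item[(Q1)] What is the smallest error that any method can achieve from $m$ random samples?
\item[(Q2)] Must the power of $\log m$ in that error grow with the dimension?
\item[(Q3)] Is the advantage of nonlinear methods confined to large dimensions?
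\end{enumerate}

\subsection{Our contributions}

Put
\[
\gamma=(d-1)(p-1).
\]
In answer to (Q1), we prove that for $q<\infty$ the smallest worst-case error from $m$ independent uniform samples is, with high probability, of order
\begin{equation}\label{newrate}
m^{-t}(\log m)^{\max\{1,\gamma\}t}.
\end{equation}
The answer to (Q2) is therefore yes. Since $\max\{1,\gamma\}<d-1$ whenever $d\ge3$, the answer to (Q3) is no. Four features of the result deserve mention.
\begin{enumerate}
\item The upper and lower bounds agree up to constants. This includes the transition point $\gamma=1$.
\item The guarantee is uniform: one draw of the points serves all $f\in W^r_p$. The decoder is interpolation with minimal $W^r_p$-norm, which is a convex problem that does not depend on $q$.
\item The gain can be large. For $d=10$, $p=4/3$ and $q=r=2$, the exponents of $\log m$ in \eqref{linrate}, \eqref{oldrate} and \eqref{newrate} are $15.75$, $18.75$ and $5.25$.
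\item For $q=\infty$ and $\gamma\ge1$ we also find the exact order, namely $m^{-(r-1/p)}(\log m)^{\gamma r}$.
\end{enumerate}

\subsection{Saturated and sparse levels}

Our starting point is an idea of Adcock, Brugiapaglia and King-Roskamp \cite{ABK}. They remove logarithmic factors from compressed sensing bounds for piecewise smooth functions of one variable by treating the wavelet levels unequally. The coarse levels are \emph{saturated} and are recovered in full. Compressed sensing is needed only for the few significant coefficients at finer levels, where its overhead does little harm.

We use the same division. The coarse levels are handled by a linear estimate, at the price of a large power of $\log m$. That power never reaches the final bound. It serves only to show that a function which is invisible to the samples and violates the desired bound has at most $\exp(O((\log\log m)^2))$ significant coefficients. A typical point lies in the supports of about $(\log m)^{d-1}$ wavelets of each relevant level. Within so small a family, however, the typical overlap is only a power of $\log\log m$, and this can be absorbed.

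\subsection{Are random points optimal?}

We do not settle this. Our upper bounds are also upper bounds for $\varrho_m$, but our lower bounds concern random points only. The exact order of $\varrho_m$ remains open.

\subsection{Relation to previous work}

The closest works are \cite{JUV,DT}, which bound the recovery error by a best $n$-term trigonometric approximation error. The term $3t$ in \eqref{oldrate} is the cost of a restricted isometry property, and progress on that property, such as \cite{BIK}, bears on this term only. The other term is the exact logarithmic exponent of best $m$-term trigonometric approximation in $L_2$ \cite[\S7.5]{DTU}. For $q=2$ we have
\[
(d-1)\Bigl(r+1-\frac2p\Bigr)-\gamma t=(d-1)(2-p)\Bigl(t-\frac1{2p}\Bigr)>0 .
\]
Hence, when $\gamma\ge1$, no method whose output has $O(m)$ Fourier modes can attain \eqref{newrate}.

Lower bounds for nonlinear recovery of mixed smoothness classes are studied in \cite{GT}, and least squares recovery in $L_q$ in \cite{KPUU}. The recent sharp results \cite{Dung,KNU} concern $q=p$. For isotropic Sobolev spaces, the power of random points was determined in \cite{KS}.

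Besides \cite{ABK}, we borrow three ideas. The upper bound is organized as a small-ball argument in the sense of Mendelson \cite{Mendelson}. Lemma \ref{l:packing} is a variant of an estimate of Wojtaszczyk \cite{Woj} for the tensor Haar system. The lower bound is modelled on the tree-shaped kernel vectors of Guruswami, Manohar and Mosheiff \cite{GMM}, in whose study of sparse random matrices the same power $p-1$ governs a threshold.

\subsection{Outline}

Notation and standard tools are collected in \S\ref{s:prelim}. The results are stated in \S\ref{s:main} and explained informally in \S\ref{s:discussion}. We prove the lower bounds in \S\ref{s:lower} and the upper bounds in \S\ref{s:upper}, and list open problems in \S\ref{s:conclusions}. Two routine lemmas are proved in the appendix.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

Functions are real-valued and live on $\T^d=[0,1)^d$, and $|x_j-y_j|$ denotes distance on the circle. We write $|E|$ for the measure or the cardinality of a set. The norm of $W^r_p$ is
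\[
\|f\|_{W^r_p}=\Bigl\|\sum_{\omega\in\mathbb Z^d}\prod_{j=1}^d(1+\omega_j^2)^{r/2}\hat f(\omega)e^{2\pi i\omega\cdot x}\Bigr\|_p .
\]
Since $r>1/p$, this space embeds in $C(\T^d)$. For $b>1$ we put $\|g\|_{b,\infty}=\sup_{\lambda>0}\lambda|\{|g|>\lambda\}|^{1/b}$, and recall that
\begin{equation}\label{kolm}
\int_U|g|\le\frac{b}{b-1}|U|^{1-1/b}\|g\|_{b,\infty}.
\end{equation}

Constants $c,C$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, may depend on $d,p,q,r$ and on a fixed number $\beta>0$ that controls the failure probability. We always take $m$ sufficiently large, and we set
\[
L=\log m,\qquad \Lambda=L^{d-1},\qquad \Delta=\lceil(\log L)^3\rceil .
\]
Every fixed power of $L$ is $2^{o(\Delta)}$, and every fixed power of $\Delta$ is $o(\sqrt L)$.

\subsection{Wavelets and mixed smoothness}

Fix a sufficiently smooth Daubechies wavelet with $R>r$ vanishing moments. Its periodizations at the scales $0,1,2,\ldots$, together with the constant function (assigned to scale $0$), form an orthogonal basis of $L_2(\T)$. Let $\{\psi_I\}_{I\in\cI}$ be the tensor product basis. The vector $\sigma(I)\in\mathbb N_0^d$ of scales is the \emph{shape} of $I$, and $\ell(I)=|\sigma(I)|_1$ is its \emph{level}. We write $\cI_\ell$ for the indices of level $\ell$, and normalize so that $\|\psi_I\|_2^2=2^{-\ell(I)}$.

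Each $\psi_I$ vanishes outside a box $Q_I$ whose $j$th side consists of at least one and at most $C$ dyadic intervals of length $2^{-\sigma_j(I)}$. The following facts are immediate.
\begin{enumerate}
\item[(B1)] If $I\in\cI_\ell$, then $2^{-\ell}\le|Q_I|\lesssim2^{-\ell}$ and $|\psi_I|\lesssim\one_{Q_I}$.
\item[(B2)] Each point lies in $O(1)$ boxes of each shape, hence in $O((\ell+1)^{d-1})$ boxes of level $\ell$.
\item[(B3)] If $I,J\in\cI_\ell$, then $|Q_I\cap Q_J|\lesssim2^{-\ell-|\sigma(I)-\sigma(J)|_\infty}$.
\end{enumerate}
Given $f$, put
\[
c_I=2^{\ell(I)}\int f\psi_I,\qquad f_\ell=\sum_{I\in\cI_\ell}c_I\psi_I,\qquad u_\ell=\max_{I\in\cI_\ell}|c_I|\one_{Q_I}.
\]
The wavelet characterization of $W^r_p$ (see \cite{Vybiral} and \cite[Ch.~7]{DTU}) states that
\[
\|f\|_{W^r_p}\asymp\Bigl\|\Bigl(\sum_I2^{2r\ell(I)}|c_I|^2\one_{Q_I}\Bigr)^{1/2}\Bigr\|_p .
\]
It is usually written with dyadic boxes in place of the $Q_I$, which is equivalent by the Fefferman--Stein inequality. We need only two consequences, the second of which uses $p\le2$:
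\begin{equation}\label{sandwich}
\sup_\ell2^{r\ell}\|u_\ell\|_p\lesssim\|f\|_{W^r_p}\lesssim\Bigl(\sum_I2^{(rp-1)\ell(I)}|c_I|^p\Bigr)^{1/p}.
\end{equation}
By (B1) we have $\|u_\ell\|_\infty\le2^{\ell/p}\|u_\ell\|_p$. Hence $f=\sum_\ell f_\ell$ converges uniformly for $f\in W^r_p$.

Fix also a smooth $\varphi:\mathbb R\to[0,1]$ that is supported in $(-1/2,1/2)$ and equals $1$ on $[-1/4,1/4]$. For a shape $\sigma$, let $\varphi_\sigma(y)=\prod_j\varphi(2^{\sigma_j}y_j)$, viewed as a function on $\T^d$. It is supported in the box $B_\sigma=\{y:|y_j|\le2^{-\sigma_j-1}\text{ for all }j\}$.

\begin{lemma}\label{l:bumps}
Let $\Sigma$ be a set of shapes of level $\ell$ and let $Z\subset\T^d$ be finite. Suppose that for each $\sigma\in\Sigma$ the boxes $x+B_\sigma$, $x\in Z$, are disjoint. Then, for all real $a_{x,\sigma}$,
\[
\Bigl\|\sum_{x\in Z}\sum_{\sigma\in\Sigma}a_{x,\sigma}\varphi_\sigma(\cdot-x)\Bigr\|_{W^r_p}\lesssim2^{\ell(r-1/p)}\Bigl(\sum_{x,\sigma}|a_{x,\sigma}|^p\Bigr)^{1/p}.
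\]
\end{lemma}

This is a standard atomic estimate. A proof is included in Appendix \ref{s:appendix}.

\subsection{Standard probabilistic tools}

A binomial variable with mean $\mu$ is smaller than $\mu/2$ with probability at most $e^{-\mu/8}$. For $s\ge6\mu$, it is at least $s$ with probability at most $2^{-s}$.

We also use the matrix Chernoff inequality \cite{Tropp} in the following form. If $N$ orthonormal functions have sum of squares at most $\Theta$ everywhere, and $0<\eta<1$, then their empirical Gram matrix at $m$ independent uniform points differs from the identity by more than $\eta$ in spectral norm with probability at most $2Ne^{-m\eta^2/(3\Theta)}$.

\section{Main results}\label{s:main}

\subsection{Encoding and decoding}

A set $X\subset\T^d$ of $m$ points defines the encoder $f\mapsto f|_X$. A decoder is any map $\mathcal D:\mathbb R^m\to L_q$. The best error that can be achieved with $X$ is
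\[
e_q(X)=\inf_{\mathcal D}\sup_{\|f\|_{W^r_p}\le1}\|f-\mathcal D(f|_X)\|_q ,
\]
and $\varrho_m=\inf_Xe_q(X)$. We use the decoder
\begin{equation}\label{decoder}
\tilde f_m=\operatorname{argmin}\bigl\{\|g\|_{W^r_p}:g|_X=f|_X\bigr\},
\end{equation}
which is well defined because $W^r_p$ is uniformly convex. Let
\[
\operatorname{rad}_q(X)=\sup\bigl\{\|f\|_q:\|f\|_{W^r_p}\le1,\ f|_X=0\bigr\}.
\]
No decoder can distinguish $f$ from $-f$ when $f|_X=0$. On the other hand, $f-\tilde f_m$ vanishes on $X$ and has norm at most $2\|f\|_{W^r_p}$. Therefore
\begin{equation}\label{radius}
\operatorname{rad}_q(X)\le e_q(X)\le\sup_{\|f\|_{W^r_p}\le1}\|f-\tilde f_m\|_q\le2\operatorname{rad}_q(X).
\end{equation}

\subsection{Statements}

From now on $X$ consists of $m$ independent, uniformly distributed points of $\T^d$.

\begin{theorem}\label{t:main}
Let $d\ge2$, $1<p<2$, $p<q<\infty$, $r>1/p$ and $\beta>0$. There are $c,C,m_0>0$ such that, for $m\ge m_0$ and with probability at least $1-m^{-\beta}$,
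\[
c\left(\frac{(\log m)^{\max\{1,\gamma\}}}{m}\right)^{t}\le e_q(X)\le C\left(\frac{(\log m)^{\max\{1,\gamma\}}}{m}\right)^{t},
\]
where $\gamma=(d-1)(p-1)$ and $t=r-1/p+1/q$. The decoder \eqref{decoder} achieves the upper bound.
\end{theorem}

In the uniform norm an additional factor $(\log m)^{\gamma/p}$ appears.

\begin{theorem}\label{t:uniform}
Let $d,p,r,\beta$ be as in Theorem \ref{t:main}, and suppose that $\gamma\ge1$. There are $c,C,m_0>0$ such that, for $m\ge m_0$ and with probability at least $1-m^{-\beta}$,
\[
c\,\frac{(\log m)^{\gamma r}}{m^{r-1/p}}\le e_\infty(X)\le C\,\frac{(\log m)^{\gamma r}}{m^{r-1/p}} .
\]
The decoder \eqref{decoder} achieves the upper bound.
\end{theorem}

Since $e_q(X)\lesssim1$ for every $X$, the choice $\beta=r$ shows that $\E\,e_q(X)$ has the same order in both theorems. Comparing Theorem \ref{t:main} with \eqref{linrate} gives the following.

\begin{corollary}
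Under the assumptions of Theorem \ref{t:main}, $\varrho_m\lesssim m^{-t}(\log m)^{\max\{1,\gamma\}t}$. In particular, $\varrho_m/\varrho_m^{\mathrm{lin}}\to0$ for all $d\ge3$, $1<p<q\le2$ and $r>1/p$.
\end{corollary}

\begin{remark}
The norm of $W^r_p$ enters our bounds for $\operatorname{rad}_q(X)$ only through \eqref{sandwich}. They therefore hold for every norm that lies between the two sides of \eqref{sandwich}.
\end{remark}

\section{Discussion}\label{s:discussion}

This section is informal, and nothing in it is used in the proofs.

\subsection{The origin of the exponent}

A bump of height one and volume $K/m$ meets about $K$ sample points. If $K$ is a small multiple of $\log m$, it can be placed so as to miss them all. This accounts for the $1$ in $\max\{1,\gamma\}$.

For larger $K$ we can instead cancel its value at each sample point $x$. To do so we subtract a \emph{star}, by which we mean the average of the roughly $\Lambda$ bumps of volume $K/m$ and different shapes centred at $x$. By Lemma \ref{l:bumps}, the $p$th power of the norm of a star is only about $\Lambda^{1-p}$ times that of one bump. Each star creates errors of size $1/\Lambda$ at about $K\Lambda$ further points, which must be cancelled in turn. The $p$th power of the $\ell^p$-norm of the errors is thus multiplied by $K\Lambda^{1-p}$ in each generation. The process is affordable up to $K\asymp\Lambda^{p-1}=(\log m)^\gamma$.

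\subsection{The idea of the upper bound}

We must show that there is no better way to hide a function. Suppose that $f$ vanishes on $X$ but is large on a set of measure $kK/m$. Its significant wavelets fall into clusters of overlapping boxes with similar shapes, and only $O(k)$ clusters matter. It takes $O(\log m)$ bits to locate a cluster and far fewer to add a wavelet to one. If $K\gg\log m$, a union bound therefore shows that the sum of these clusters is large at about $kK$ sample points.

The remaining wavelets must cancel these values. For a random sample, the stars centred at most of these points are essentially disjoint. Each point must then be paid for separately, and this is too expensive when $K\gg\Lambda^{p-1}$.

\section{Proof of the lower bounds in Theorems \ref{t:main} and \ref{t:uniform}}\label{s:lower}

Let $\cP$ be a Poisson process of intensity $2m$ on $\T^d$. We may couple it with $X$ so that $X\subset\cP$ with probability at least $1-e^{-cm}$. By \eqref{radius}, it is enough to construct suitable functions that vanish on $\cP$. A \emph{slab} will mean a set defined by restricting the first coordinate to an interval.

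First let $4m/L\le2^\ell<8m/L$ and cut $\T^d$ into $2^\ell$ equal slabs. They are empty independently, each with probability at least $m^{-1/2}$. So one of them is empty, except with probability $e^{-\sqrt m/L}$. A translate of $\varphi_{(\ell,0,\ldots,0)}$ supported in that slab, together with Lemma \ref{l:bumps}, gives
\begin{equation}\label{emptyslab}
\operatorname{rad}_q(X)\gtrsim(L/m)^t .
\end{equation}
The rest of this section produces the exponent $\gamma$.

\subsection{Recipe}

\noindent\textbf{Parameters.} Choose $n$ with $L^\gamma\le m2^{-n}<2L^\gamma$. For $0\le g\le\Delta+1$, let
\[
\Sigma_g=\Bigl\{\sigma\in\mathbb N_0^d:\ |\sigma|_1=n+g,\quad \frac{n}{2d(2g+2)}\le\sigma_j\le\frac{n}{2d(2g+1)}\ \text{ for }2\le j\le d\Bigr\}.
\]
Then $|\Sigma_g|\asymp\Lambda(g+1)^{-2(d-1)}$. If $q<\infty$, we replace $\Sigma_0$ by a subset with one element. Put $\delta_g=\max_{\sigma\in\Sigma_g}2^{-\sigma_1}$. The ranges of $\sigma_1$ for consecutive $g$ are increasing and are separated by gaps of length at least $cn/\Delta^2$. Hence
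\begin{equation}\label{thin}
\delta_0\le2^{-n/2},\qquad \delta_{g+1}\le2^{-\sqrt L}\,2^{-\sigma_1}\quad\text{for all }\sigma\in\Sigma_g .
\end{equation}

\noindent\textbf{Stars.} Let $D_g=|\Sigma_g|^{-1}\sum_{\sigma\in\Sigma_g}\varphi_\sigma$ and $V_g=\bigcup_{\sigma\in\Sigma_g}B_\sigma$. Then $D_g(0)=1$ and $D_g$ is supported in $V_g$. The function $N=\sum_{\sigma\in\Sigma_g}\one_{B_\sigma}$ takes integer values, so
\[
\int N^p\le\int N^2=\sum_{\sigma,\sigma'\in\Sigma_g}2^{-n-g-|\sigma-\sigma'|_1/2}\lesssim|\Sigma_g|2^{-n-g}.
\]
It follows that
\begin{equation}\label{starnorm}
\|D_g\|_p^p\lesssim|\Sigma_g|^{1-p}2^{-n-g}.
\end{equation}

\noindent\textbf{The function.} Fix a root $x^0\in\T^d$, which almost surely is not in $\cP$. Put $Z_0=\{x^0\}$ and $v_0(x^0)=1$. For $g=0,\ldots,\Delta$ define
\[
F_g=\sum_{x\in Z_g}v_g(x)D_g(\cdot-x),\qquad U_g=Z_g+V_g,\qquad Z_{g+1}=(\cP\cap U_g)\setminus Z_g,\qquad v_{g+1}=-F_g|_{Z_{g+1}} .
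\]
Finally, let $f=F_0+\cdots+F_\Delta$.

\subsection{Step 1. The construction terminates without collisions}

Let $\cG_g$ be the event that, for every $i\le g$, we have $|Z_i|\le2^\Delta$ and any two distinct points of $Z_0\cup\cdots\cup Z_i$ have first coordinates more than $\delta_i$ apart. The event $\cG_0$ is certain. On $\cG_g$ the sets $x+V_g$, $x\in Z_g$, are disjoint, and $x+V_g$ contains no point of $Z_0\cup\cdots\cup Z_g$ other than $x$.

We reveal $\cP$ successively on $U_0,U_1,\ldots$, and write $\E_g$ for expectation conditional on what is seen in $U_0\cup\cdots\cup U_{g-1}$. The points seen so far are those of $Z_1\cup\cdots\cup Z_g$. By the spatial Markov property, on $\cG_g$ the set $Z_{g+1}$ is conditionally a Poisson process of intensity $2m$ on the unexplored part of $U_g$. Thus, on $\cG_g$,
\[
\E_g|Z_{g+1}|\le2m|Z_g||\Sigma_g|2^{-n-g}\le L^{2d}2^{-g}|Z_g| .
\]
Iterating gives
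\begin{equation}\label{population}
\E\bigl(|Z_{g+1}|\one_{\cG_g}\bigr)\le L^{2d(g+1)}2^{-g(g+1)/2}.
\end{equation}
The right-hand side is at most $2^{C(\log L)^2}=2^{o(\Delta)}$ for all $g$. So the probability that $\cG_g$ holds and $|Z_{g+1}|>2^\Delta$ is at most $2^{-\Delta/2}$.

By \eqref{thin}, a slab of width $2\delta_{g+1}$ contains at most a fraction $2^{1-\sqrt L}$ of each box that makes up $U_g$. On $\cG_g$, the conditional expectation of the number of points of $Z_{g+1}$ in a given such slab is therefore $2^{O(\Delta)-\sqrt L}$. There are $2^{O(\Delta)}$ earlier points, and $2^{O(\Delta)}$ new points in expectation. Hence the expected number of pairs that violate the separation required by $\cG_{g+1}$ is also $2^{O(\Delta)-\sqrt L}$.

Summing over $g$ shows that $\cG_\Delta$ has probability $1-o(1)$. For $g=\Delta$ the right-hand side of \eqref{population} is $o(1)$. Consequently the event
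\[
\cG=\cG_\Delta\cap\{Z_{\Delta+1}=\emptyset\}
\]
has probability $1-o(1)$. Extend each $v_g$ by zero. On $\cG$ we have $F_g=v_g-v_{g+1}$ at every point of $\cP$. Since $v_0$ and $v_{\Delta+1}$ vanish on $\cP$, the sum telescopes and $f|_{\cP}=0$.

\subsection{Step 2. Estimation of the norms}

Put $\xi_g=|\Sigma_g|^{1-p}\sum_{x\in Z_g}|v_g(x)|^p$. On $\cG_g$, Lemma \ref{l:bumps} and \eqref{starnorm} give
\[
\|F_g\|_{W^r_p}\lesssim2^{(n+g)(r-1/p)}\xi_g^{1/p},\qquad \|F_g\|_p^p\lesssim2^{-n-g}\xi_g .
\]
Since $m2^{-n}\asymp\Lambda^{p-1}$, on $\cG_g$ we also have
\[
\E_g\,\xi_{g+1}\le|\Sigma_{g+1}|^{1-p}\,2m\|F_g\|_p^p\le C(g+2)^{2d}2^{-g}\xi_g .
\]
Hence $\E(\xi_g\one_{\cG})\le C^g((g+1)!)^{2d}2^{-g(g-1)/2}\xi_0$, which decays faster than any exponential in $g$. Jensen's inequality and summation over $g$ yield
\[
\E\bigl(\|f\|_{W^r_p}\one_{\cG}\bigr)\lesssim2^{n(r-1/p)}\xi_0^{1/p}.
\]
By Markov's inequality, with probability at least $1/2$ the event $\cG$ holds and
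\begin{equation}\label{foolnorm}
\|f\|_{W^r_p}\lesssim2^{n(r-1/p)}|\Sigma_0|^{1/p-1}.
\end{equation}

On $\cG$ the root lies in none of $U_1,\ldots,U_\Delta$, so $f(x^0)=1$. Now let $q<\infty$, so that $\Sigma_0=\{\sigma\}$. The set $U_1\cup\cdots\cup U_\Delta$ is covered by $\Delta2^\Delta$ slabs of width $\delta_1$. By \eqref{thin}, these cover a fraction $o(1)$ of $x^0+B_\sigma$. Hence $f=1$ on a set of measure at least $c2^{-n}$. In both cases $\|f\|_q\gtrsim2^{-n/q}$.

\subsection{Step 3. Concluding the proof}

The construction depends only on the points of $\cP$ whose first coordinate is within $2^{-n/2}$ of $x^0_1$. We may therefore run it independently in at least $m^{1/3}$ disjoint slabs. One run succeeds, except with probability $2^{-m^{1/3}}$. Dividing $f$ by the bound \eqref{foolnorm}, we obtain
\[
\operatorname{rad}_q(X)\gtrsim\Bigl(\frac{L^\gamma}m\Bigr)^t\quad(q<\infty),\qquad
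\operatorname{rad}_\infty(X)\gtrsim\Bigl(\frac{L^\gamma}m\Bigr)^{r-1/p}\Lambda^{1-1/p}=\frac{L^{\gamma r}}{m^{r-1/p}} .
\]
Together with \eqref{emptyslab}, this proves both lower bounds. The failure probability is smaller than any power of $1/m$. \qed

\section{Proof of the upper bounds in Theorems \ref{t:main} and \ref{t:uniform}}\label{s:upper}

\subsection{Recipe}

Let $A$ be a large constant, to be fixed in Step 4. In this section the implied constants do not depend on $A$, although the meaning of ``$m$ sufficiently large'' may.

\medskip\noindent\textbf{Parameters.} Let
\begin{itemize}
\item $K=L^{\max\{1,\gamma\}}$, and let $n$ be the integer with $A^2K\le m2^{-n}<2A^2K$;
\item $b=p+1/\log L$, so that $\Lambda^{b-1}\asymp L^\gamma$ and $p<b\le(p+\min\{q,2\})/2$;
\item $D=\lceil8d/(2-p)\rceil$ and $\theta=\Delta^{-D}$, so that $\theta^{2-b}\le\Delta^{-4d}$;
\item $\cW=\{I\in\cI:|\ell(I)-n|\le\Delta\}$, which we call the \emph{window}.
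\end{itemize}
Both upper bounds will follow from one weak-type estimate.

\begin{proposition}\label{p:weak}
If $A$ is large enough, then the following holds with probability $1-O(m^{-\beta-1})$. Every $f$ with $\|f\|_{W^r_p}\le1$ and $f|_X=0$ satisfies
\[
2^{n/b}\|f\|_{b,\infty}\le2^{-n(r-1/p)} .
\]
\end{proposition}

\noindent\textbf{Sizes of the levels.} For $\|f\|_{W^r_p}\le1$, put
\[
a=\max\bigl\{2^{n/b}\|f\|_{b,\infty},\,2^{-n(r-1/p)}\bigr\},\qquad \alpha_\ell=2^{\ell/b}\|u_\ell\|_{b,\infty}.
\]
Note that $|c_I|\le\alpha_{\ell(I)}$ by (B1). We claim that
\begin{equation}\label{levels}
\alpha_\ell^b\lesssim a^bw_\ell,\qquad\text{where}\quad
w_\ell=\begin{cases}2^{\ell-n},&\ell\le n,\\ 2^{-(r-1/p)(\ell-n)},&\ell>n.\end{cases}
\end{equation}
By (B1), $u_\ell$ is bounded by a multiple of the strong maximal function of $f$. The strong maximal operator is bounded on $L_s$ for $1<s\le\infty$. By interpolation it is bounded on weak $L_b$, uniformly for $p\le b\le2$. This proves \eqref{levels} for $\ell\le n$. For $\ell>n$, the inequality $\|u_\ell\|_\infty\le2^{\ell/p}\|u_\ell\|_p$ and \eqref{sandwich} give
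\[
\alpha_\ell\le2^{\ell/b}\|u_\ell\|_b\le2^{\ell/p}\|u_\ell\|_p\lesssim2^{-\ell(r-1/p)}\le aw_\ell .
\]

\subsection{Technical lemmas}

The first lemma deals with the saturated levels. It is proved in Appendix \ref{s:appendix}.

\begin{lemma}\label{l:saturated}
With probability $1-O(m^{-\beta-1})$, every $f$ with $\|f\|_{W^r_p}\le1$ and $f|_X=0$ satisfies $\|f\|_p\le m^{-r}L^C$.
\end{lemma}

The second lemma says that a small family of boxes overlaps little. For $S\subset\cI_\ell$ put $\kappa(S)=2^\ell|\bigcup_{I\in S}Q_I|$. This number is at least $1$ unless $S$ is empty. By the definition of $\alpha_\ell$,
\begin{equation}\label{kappa}
\kappa(\{I\in\cI_\ell:|c_I|>\lambda\})\le(\alpha_\ell/\lambda)^b,\qquad\lambda>0 .
\end{equation}

\begin{lemma}\label{l:packing}
Let $S\subset\cI_\ell$ be nonempty, let $\kappa=\kappa(S)$ and let $1\le s<\infty$. Then
\[
|S|\lesssim\kappa\log^d(2\kappa),\qquad\Bigl\|\sum_{I\in S}\one_{Q_I}\Bigr\|_s\le C_s(2^{-\ell}\kappa)^{1/s}\log^d(2\kappa).
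\]
\end{lemma}

\begin{proof}
Put $H=\lceil(s+2)\log_2(2|S|)\rceil$, and split $S$ into at most $H^d$ classes according to the shape modulo $H$. Consider the sum of the indicators in one class. By (B3), the set covered by two of its boxes with different shapes has measure $\lesssim|S|^22^{-\ell-H}$. The sum is at most $|S|$ on this set, and it is $O(1)$ elsewhere by (B2). The integral of its $s$th power is therefore at most $C_s(2^{-\ell}\kappa+|S|^{s+2}2^{-\ell-H})\le2C_s2^{-\ell}\kappa$.

Summing over the classes proves the second estimate with $\log(2|S|)$ in place of $\log(2\kappa)$. For $s=1$ it gives $|S|\lesssim\kappa\log^d(2|S|)$. Hence $\log(2|S|)\lesssim\log(2\kappa)$, and both claims follow.
\end{proof}

Next we describe the configurations of points whose stars are essentially disjoint.

\begin{definition}
Let $y^1,\ldots,y^h\in\T^d$. A shape $\sigma$ with $||\sigma|_1-n|\le\Delta$ is \emph{old} for $y^i$ if there is an $i'<i$ such that
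\[
|y^i_j-y^{i'}_j|\le2^{4\Delta-\sigma_j},\qquad j=1,\ldots,d .
\]
Otherwise it is \emph{new} for $y^i$. The sequence is \emph{generic} if, for every $i$, any two shapes $\sigma,\sigma'$ that are old for $y^i$ satisfy $|\sigma-\sigma'|_\infty\le\Delta^2$.
\end{definition}

\begin{lemma}\label{l:generic}
Let $1\le h\le2^\Delta$ be an integer, and let $E\subset\T^d$ be a fixed measurable set with $m|E|\ge4h$. With probability at least $1-2e^{-h/2}$, the set $X\cap E$ contains a generic sequence of length $h$.
\end{lemma}

\begin{proof}
At least $2h$ sample points fall in $E$, except with probability $e^{-h/2}$. Condition on which ones do. The first $2h$ of them are independent and uniform in $E$. Call one of these \emph{exceptional} if it has two old shapes at distance greater than $\Delta^2$.

If $\sigma,\sigma'$ are two such shapes, then $\sum_j\max\{\sigma_j,\sigma_j'\}\ge n-\Delta+\Delta^2$. There are $2^{O(\Delta)}$ choices of two earlier points and two shapes. Given the earlier points, the exceptional positions therefore have measure at most $2^{-n-\Delta^2+O(\Delta)}$. Since $|E|\ge1/m\ge2^{-n-\Delta}$, each point is exceptional with conditional probability at most $2^{-\Delta}$.

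The probability of having $h$ exceptional points is thus at most $2^{2h}2^{-\Delta h}\le e^{-h/2}$. Deleting points creates no old shapes, so any $h$ nonexceptional points form a generic sequence.
\end{proof}

\begin{lemma}\label{l:stars}
For every $\ell\ge0$,
\begin{equation}\label{sup}
\|f_\ell\|_\infty\lesssim(\ell+1)^{(d-1)(1-1/b)}\alpha_\ell .
\end{equation}
Moreover, let $y^1,\ldots,y^h$ be generic with $h\le2^\Delta$, and let $|\ell-n|\le\Delta$. Denote by $\cN_i$ the set of $I\in\cI_\ell$ such that $y^i\in Q_I$ and $\sigma(I)$ is new for $y^i$. Then
\begin{equation}\label{manystars}
\sum_{i=1}^h\sum_{I\in\cN_i}|c_I|\lesssim(h\Lambda)^{1-1/b}\alpha_\ell .
\end{equation}
\end{lemma}

\begin{proof}
For $I\in\cI_\ell$ and $y\in Q_I$, let
\[
G(y,I)=\{x\in Q_I:|x_j-y_j|\ge2^{-\sigma_j(I)-2}\text{ for all }j\}.
\]
This set has measure at least $2^{-d-\ell}$, and $u_\ell\ge|c_I|$ on it. Its points satisfy $|x_j-y_j|\asymp2^{-\sigma_j(I)}$ for all $j$, so $x$ and $y$ determine $I$ up to $O(1)$ choices. For fixed $y$, the sets $G(y,I)$ therefore have bounded overlap. Their union $U$ has measure $\lesssim(\ell+1)^{d-1}2^{-\ell}$, and
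\[
\sum_{I\in\cI_\ell:\,y\in Q_I}|c_I|\lesssim2^\ell\int_Uu_\ell .
\]
Now \eqref{kolm} gives \eqref{sup}.

For the second claim, let $i'<i$, $I\in\cN_i$ and $J\in\cN_{i'}$. Suppose that $Q_I$ meets $Q_J$ and $|\sigma(I)-\sigma(J)|_\infty\le3\Delta$. Then $|y^i_j-y^{i'}_j|\lesssim2^{3\Delta-\sigma_j(I)}$ for all $j$, so $\sigma(I)$ is old for $y^i$, which is a contradiction. Hence $|Q_I\cap Q_J|\lesssim2^{-\ell-3\Delta}$ by (B3).

There are at most $2^{2\Delta}$ pairs $(i',J)$. Removing all the corresponding boxes $Q_J$ from $G(y^i,I)$ therefore leaves at least half of its measure. The sets that remain are disjoint for different $i$, and have bounded overlap for fixed $i$. Their union has measure $\lesssim h\Lambda2^{-\ell}$, and \eqref{kolm} gives \eqref{manystars} as before.
\end{proof}

Finally we introduce the functions over which a union bound will be taken. Call $I,J\in\cW$ \emph{adjacent} if $Q_I\cap Q_J\ne\emptyset$ and $|\sigma(I)-\sigma(J)|_\infty\le\Delta^2$. The \emph{clusters} of a subset of $\cW$ are its connected components in this graph. For an integer $1\le j\le2^{\Delta/2}$, let $\cF_j$ be the set of all sums $\sum_{I\in\cM}z_I\psi_I$ such that
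\[
\cM\subset\cW\text{ has at most }j\text{ clusters},\qquad|\cM|\le j\Delta^{3D},\qquad z_I\in2^{-\Delta}\mathbb Z,\qquad|z_I|\le2^\Delta .
\]

\begin{lemma}\label{l:count}
We have $|\cF_j|\le m^{3j}$.
\end{lemma}

\begin{proof}
The graph has at most $m^2$ vertices. A box meets $O(2^{d\Delta^2})$ boxes of any given shape within distance $\Delta^2$ of its own, so all degrees are $2^{O(\Delta^2)}$.

First list one element of each cluster of $\cM$, which can be done in at most $(m^2+1)^j$ ways. Then list the other elements so that each is adjacent to an earlier entry. Each of these entries, and each coefficient, can be chosen in $2^{O(\Delta^2)}$ ways. Thus $|\cF_j|\le(m^2+1)^j2^{Cj\Delta^{3D+2}}\le m^{3j}$.
\end{proof}

\subsection{Step 1. The good event}

Put $h_j=\lceil AjK\rceil$, which is at most $2^\Delta$ when $j\le2^{\Delta/2}$. Consider the following property of $X$.
\begin{enumerate}
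\item[(G)] Whenever $1\le j\le2^{\Delta/2}$, $F\in\cF_j$ and $m|\{|F|>1/2\}|\ge4h_j$, the set $X\cap\{|F|>1/2\}$ contains a generic sequence of length $h_j$.
\end{enumerate}
Recall that $K\ge\log m$. By Lemmas \ref{l:generic} and \ref{l:count}, property (G) fails with probability at most $\sum_{j\ge1}2m^{3j-Aj/2}$. This is $O(m^{-\beta-1})$ if $A\ge2\beta+8$.

Fix a sample that satisfies (G) and the conclusion of Lemma \ref{l:saturated}. The rest of the argument is deterministic. We suppose that some $f$ violates Proposition \ref{p:weak}, so that
\[
\|f\|_{W^r_p}\le1,\qquad f|_X=0,\qquad a=2^{n/b}\|f\|_{b,\infty}>2^{-n(r-1/p)},
\]
and derive a contradiction.

\subsection{Step 2. Only a few coefficients are significant}

By the definition of the weak norm, there is a $\lambda>0$ such that
\begin{equation}\label{levelset}
|\{|f|>\lambda\}|\ge\tfrac12k2^{-n},\qquad\text{where }k=(a/\lambda)^b .
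\end{equation}
Lemma \ref{l:saturated} gives $2^{n/p}\|f\|_p\le2^{-n(r-1/p)}L^C\le aL^C$. Chebyshev's inequality then yields $k\le2L^{Cp}k^{p/b}$. Since $1-p/b\ge1/(2\log L)$, we conclude that
\begin{equation}\label{ksmall}
k\le\exp(C(\log L)^2)=2^{o(\Delta)} .
\end{equation}
This is the only use of Lemma \ref{l:saturated}.

The levels outside the window are negligible. Indeed, \eqref{levels}, \eqref{sup} and \eqref{ksmall} give
\begin{equation}\label{far}
\sum_{|\ell-n|>\Delta}\|f_\ell\|_\infty\lesssim a\Lambda2^{-c\Delta}=\lambda k^{1/b}\Lambda2^{-c\Delta}=o(\lambda).
\end{equation}

Let $\cH=\{I\in\cW:|c_I|>\theta\lambda\}$ be the set of significant indices. Applying \eqref{levels}, \eqref{kappa} and Lemma \ref{l:packing} at each level, and using $\sum_\ell w_\ell\lesssim1$, we get
\begin{equation}\label{head}
|\cH|\lesssim k\theta^{-b}\Delta^d\le k\Delta^{2D+d}\le2^{o(\Delta)} .
\end{equation}
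For $i\in\mathbb Z$ and $|\ell-n|\le\Delta$, put $S_{\ell,i}=\{I\in\cI_\ell:2^{-i}\lambda<|c_I|\le2^{1-i}\lambda\}$. Again by \eqref{levels} and \eqref{kappa},
\begin{equation}\label{layers}
\kappa(S_{\ell,i})\lesssim k2^{ib}w_\ell .
\end{equation}
Note that $2^{-\ell}w_\ell\le2^{-n}$ for all $\ell$. Lemma \ref{l:packing} therefore bounds the energy of the insignificant coefficients by
\begin{equation}\label{tail}
\begin{aligned}
\sum_{I\in\cW\setminus\cH}|c_I|^22^{-\ell(I)}
&\lesssim\lambda^2k2^{-n}\,\Delta\sum_{i:\,2^{-i}<\theta}2^{-(2-b)i}(\Delta+i)^d\\
&\lesssim\lambda^2k2^{-n}\,\theta^{2-b}\Delta^{d+1}=o(\lambda^2k2^{-n}).
\end{aligned}
\end{equation}

\subsection{Step 3. Only $O(k)$ clusters matter}

For a cluster $\cC$ of $\cH$, put $\kappa_{\cC,\ell,i}=\kappa(\cC\cap S_{\ell,i})$. Boxes of level $\ell$ from different clusters are either disjoint or have shapes more than $\Delta^2$ apart. By (B3) and \eqref{head}, all their intersections together have measure at most $C|\cH|^22^{-\ell-\Delta^2}\le2^{-\ell-1}$. So at least half of the set covered by $\cC\cap S_{\ell,i}$ lies in no box of level $\ell$ from another cluster. With \eqref{layers}, this gives
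\begin{equation}\label{additive}
\sum_{\cC}\kappa_{\cC,\ell,i}\le2\kappa(S_{\ell,i})\lesssim k2^{ib}w_\ell .
\end{equation}

Let $i_0\ge1$ be a constant, to be chosen shortly. Call $\cC$ \emph{major} if there is a pair $(\ell,i)$ for which
\[
i<i_0\ \text{ and }\ \kappa_{\cC,\ell,i}\ge1,\qquad\text{or}\qquad i\ge i_0\ \text{ and }\ \kappa_{\cC,\ell,i}\ge2^{3i}w_\ell^{1/2}.
\]
Let $\cM$ be the union of the major clusters.

Suppose that $\cC$ is not major and meets $S_{\ell,i}$. Then $i\ge i_0$ and $1\le\kappa_{\cC,\ell,i}<2^{3i}w_\ell^{1/2}$. This forces $|\ell-n|\lesssim i$, and Lemma \ref{l:packing} gives $|\cC\cap S_{\ell,i}|\lesssim i^d\kappa_{\cC,\ell,i}$. Summing with the help of \eqref{additive}, we find that
\[
\sum_{I\in\cH\setminus\cM}|c_I|^22^{-\ell(I)}\lesssim\lambda^2k2^{-n}\sum_{i\ge i_0}i^{d+1}2^{-(2-b)i}.
\]
Since $2-b\ge(2-p)/2$, we can fix $i_0$, independently of $m$, $A$ and $f$, so that this estimate and \eqref{tail} yield
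\begin{equation}\label{rest}
\Bigl\|\sum_{I\in\cW\setminus\cM}c_I\psi_I\Bigr\|_2^2\le\tfrac1{64}\lambda^2k2^{-n}.
\end{equation}
By \eqref{additive}, the number of major clusters is at most
\[
C\sum_\ell\Bigl(\sum_{i<i_0}k2^{ib}w_\ell+\sum_{i\ge i_0}k2^{i(b-3)}w_\ell^{1/2}\Bigr)\le C_0k,
\]
where $C_0\ge1$ does not depend on $A$.

The function in \eqref{rest} exceeds $\lambda/4$ in absolute value on a set of measure at most $k2^{-n}/4$. In view of \eqref{levelset} and \eqref{far}, the function $f_{\cM}=\sum_{I\in\cM}c_I\psi_I$ therefore satisfies $|f_{\cM}|>2\lambda/3$ on a set of measure at least $k2^{-n}/4$. In particular $\cM$ is not empty, so $C_0k\ge1$. The integer $j=\lfloor C_0k\rfloor$ then satisfies
\[
1\le j\le2^{\Delta/2},\qquad k/2\le j\le C_0k .
\]

Round each $c_I/\lambda$, $I\in\cM$, to a nearest multiple $z_I$ of $2^{-\Delta}$, and put $F=\sum_{I\in\cM}z_I\psi_I$. We have $|c_I|/\lambda\lesssim k^{1/b}$. Hence \eqref{ksmall} and \eqref{head} show that $F\in\cF_j$ and that
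\begin{equation}\label{rounding}
\|f_{\cM}-\lambda F\|_\infty\lesssim|\cM|2^{-\Delta}\lambda=o(\lambda).
\end{equation}
If $A\ge32C_0$, it follows that
\[
m|\{|F|>1/2\}|\ge\tfrac14A^2Kk\ge8AjK\ge4h_j .
\]

\subsection{Step 4. The other wavelets cannot cancel the major clusters}

By (G), there is a generic sequence $y^1,\ldots,y^h$ in $X$, of length $h=h_j$, at whose points $|F|>1/2$. Call $y^i$ a \emph{pioneer} if, for some $I\in\cM$, it is the first point of the sequence to lie in $Q_I$. There are at most $|\cM|\le j\Delta^{3D}\le h/2$ pioneers.

Let $y^i$ be a point that is not a pioneer. Since $F(y^i)\ne0$, it lies in $Q_I$ for some $I\in\cM$. That box contains an earlier point, so $\sigma(I)$ is old for $y^i$.

Now consider any $J\in\cW\setminus\cM$ such that $y^i\in Q_J$ and $\sigma(J)$ is old for $y^i$. Because the sequence is generic, $J$ is adjacent to $I$. As $\cM$ is a union of clusters of $\cH$, it follows that $J\notin\cH$, that is, $|c_J|\le\theta\lambda$. There are $O(\Delta^{2d})$ such indices $J$. Their total contribution to $f(y^i)$ is therefore $O(\Delta^{2d}\theta\lambda)=o(\lambda)$.

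The levels outside the window also contribute $o(\lambda)$, by \eqref{far}. On the other hand, $f(y^i)=0$, while $|f_{\cM}(y^i)|\ge\lambda/2-o(\lambda)$ by \eqref{rounding}. The indices with new shapes must account for the difference, and so
\[
\sum\bigl\{|c_J|:\ J\in\cW,\ y^i\in Q_J,\ \sigma(J)\text{ is new for }y^i\bigr\}\gtrsim\lambda .
\]
We sum over the points that are not pioneers and apply \eqref{manystars} at each level of the window. By \eqref{levels},
\[
h\lambda\lesssim(h\Lambda)^{1-1/b}\sum_\ell\alpha_\ell\lesssim(h\Lambda)^{1-1/b}a=(h\Lambda)^{1-1/b}\lambda k^{1/b}.
\]
Hence $h\le C\Lambda^{b-1}k\le C_1Kk$, where $C_1$ does not depend on $A$. But $h\ge AjK\ge AKk/2$. This is a contradiction once we fix
\[
A>\max\{2\beta+8,\,32C_0,\,2C_1\}.
\]
Proposition \ref{p:weak} is proved. \qed

\subsection{Step 5. Concluding the proof}

Let $X$ be as in Proposition \ref{p:weak}, and let $\|f\|_{W^r_p}\le1$ with $f|_X=0$. Then $a=2^{-n(r-1/p)}$.

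Suppose first that $q<\infty$. For $i\ge0$, the indices $I\in\cI_\ell$ with $2^{-i-1}\alpha_\ell<|c_I|\le2^{-i}\alpha_\ell$ form a set with $\kappa\le2^{(i+1)b}$, by \eqref{kappa}. Since $b\le(p+q)/2$, Lemma \ref{l:packing} gives
\[
\|f_\ell\|_q\lesssim\alpha_\ell2^{-\ell/q}\sum_{i\ge0}2^{-i(1-b/q)}(i+1)^d\lesssim\alpha_\ell2^{-\ell/q}.
\]
The difference $1/b-1/q$ is bounded below by a positive constant, so \eqref{levels} yields
\[
\|f\|_q\lesssim a\sum_\ell w_\ell^{1/b}2^{-\ell/q}\lesssim a2^{-n/q}=2^{-nt}\le(2A^2K/m)^t .
\]

For $q=\infty$, we use \eqref{sup} and \eqref{levels} to obtain
\begin{equation}\label{uniformupper}
\|f\|_\infty\lesssim a\Lambda^{1-1/b}\lesssim(2A^2K/m)^{r-1/p}L^{\gamma/p}.
\end{equation}
If $\gamma\ge1$, then $K=L^\gamma$ and the right-hand side is a constant multiple of $m^{-(r-1/p)}L^{\gamma r}$.

By \eqref{radius}, these are the upper bounds in Theorems \ref{t:main} and \ref{t:uniform}. Together with the failure probability from \S\ref{s:lower}, the total failure probability is at most $m^{-\beta}$ for large $m$. \qed

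\section{Conclusions and challenges}\label{s:conclusions}

Theorem \ref{t:main} determines the power of independent uniform samples throughout the range \eqref{params} with $q<\infty$. Several neighbouring problems remain.

\medskip\noindent\textit{1. Optimal points.} Our results leave $\varrho_m$ between $m^{-t}$ and \eqref{newrate}. When $\gamma<1$, the rate for random points is dictated by rare empty boxes, which a designed point set may be able to avoid. When $\gamma\ge1$, the construction of \S\ref{s:lower} relies on the absence of collisions, and we do not know how to carry it out for arbitrary clustered sets.

\medskip\noindent\textit{2. The uniform norm when $\gamma<1$.} Here \S\ref{s:lower} and \eqref{uniformupper} place the exponent of $\log m$ between $\max\{r-1/p,\gamma r\}$ and $r-1/p+\gamma/p$. These bounds do not match.

\medskip\noindent\textit{3. Noise and computation.} We have assumed exact samples, and \eqref{decoder} is an infinite-dimensional problem. It would be useful to have a finite, robust decoder with the same rate and a bound on its cost.

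\medskip\noindent\textit{4. Moderate sample sizes.} The proofs absorb high powers of $\log\log m$ into $\log m$, so the value of $m_0$ that they give is very large. They say nothing about the sample size at which the advantage over sparse grids begins.

\appendix

\section{Proofs of Lemmas \ref{l:bumps} and \ref{l:saturated}}\label{s:appendix}

\begin{proof}[Proof of Lemma \ref{l:bumps}]
For a function $g$ with coefficients $c_I(g)$ and a shape $\tau$, put
\[
[g]_\tau=\Bigl(2^{-|\tau|_1}\sum_{\sigma(I)=\tau}|c_I(g)|^p\Bigr)^{1/p}.
\]
H\"older's inequality, (B1) and (B2) give $[g]_\tau\lesssim\|g\|_p$.

Let $g_\sigma=\sum_xa_{x,\sigma}\varphi_\sigma(\cdot-x)$ and $a_\sigma=(\sum_x|a_{x,\sigma}|^p)^{1/p}$. The univariate wavelet is the $R$th derivative of a bounded function supported in the same interval. We may therefore integrate by parts $R$ times in each variable with $\tau_j>\sigma_j$, and then apply the same argument. The bumps in $g_\sigma$ have disjoint supports, so this gives
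\[
2^{r|\tau|_1}[g_\sigma]_\tau\lesssim2^{\ell(r-1/p)}a_\sigma\prod_{j=1}^d2^{r(\tau_j-\sigma_j)-R(\tau_j-\sigma_j)_+}.
\]
Since $0<r<R$, the product is a summable function of $\tau-\sigma\in\mathbb Z^d$. We sum over $\sigma$ and take the $\ell^p$-norm in $\tau$. Young's inequality and the second estimate in \eqref{sandwich} give the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:saturated}]
There are $O(mL^{d-1})$ dyadic boxes of volume at least $1/m$. By the binomial tail bound, with probability $1-O(m^{-\beta-1})$ each such box $B$ contains $O(m|B|+L)$ sample points. Every smaller dyadic box lies in one of volume between $1/m$ and $2/m$. Hence
\begin{equation}\label{occupancy}
|X\cap Q_I|\lesssim m2^{-\ell(I)}+L\qquad\text{for all }I\in\cI .
\end{equation}
Write $\|\cdot\|_{s,X}$ for the $L_s$-norm with respect to the normalized counting measure on $X$.

By (B2) and \eqref{sandwich}, $\sum_{I\in\cI_\ell}|c_I|^p2^{-\ell}\lesssim(\ell+1)^{d-1}2^{-rp\ell}$. H\"older's inequality and \eqref{occupancy} then give
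\[
\|f_\ell\|_p+\|f_\ell\|_{p,X}\lesssim(\ell+1)^{d-1}(1+L2^\ell/m)^{1/p}2^{-r\ell}.
\]
Let $n_0=\lfloor\log_2(m/L^{H})\rfloor$ for a large constant $H$, and put $g=\sum_{\ell\le n_0}f_\ell$. Since $r>1/p$, we can sum over $\ell>n_0$. As $f|_X=0$, we obtain
\begin{equation}\label{fine}
\|f-g\|_p+\|g\|_{p,X}\le m^{-r}L^{C},
\end{equation}
where $C$ depends on $H$.

It remains to bound $\|g\|_p$. Give the vectors $z=(z_I)_{\ell(I)\le n_0}$ the $\ell^s$-norms for the measure with weights $2^{-\ell(I)}$, and let $Tz=(\sum_Iz_I\psi_I)|_X$. By \eqref{occupancy} and (B2), $T$ has norm $O(L^d)$ for $s=1$ and for $s=\infty$. The same bound then holds for $T$ and $T^*$ for all $1\le s\le\infty$.

For $s=2$, the operator $T^*T$ is unitarily equivalent to the empirical Gram matrix of the orthonormal functions $2^{\ell(I)/2}\psi_I$, $\ell(I)\le n_0$. Their squares sum to $O(2^{n_0}L^d)$. The matrix Chernoff inequality shows that, with probability $1-O(m^{-\beta-1})$,
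\[
\|T^*T-\mathrm{Id}\|_{2\to2}\lesssim L^{(d+1-H)/2}.
\]
We also have $\|T^*T-\mathrm{Id}\|_{1\to1}\lesssim L^{2d}$. Since $p>1$, the Riesz--Thorin theorem gives $\|T^*T-\mathrm{Id}\|_{p\to p}\le1/2$ if $H$ is large enough.

Let $z$ be the coefficient vector of $g$. Using (B2) once more,
\[
\|g\|_p\lesssim L^d\|z\|_p\le2L^d\|T^*Tz\|_p\lesssim L^{2d}\|g\|_{p,X}.
\]
Combining this with \eqref{fine} completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABK} B. Adcock, S. Brugiapaglia and M. King-Roskamp. Do log factors matter? On optimal wavelet approximation and the foundations of compressed sensing. arXiv:1905.10028.

\bibitem{BIK} W. Burstein, A. Iosevich and B. Krause. Fourier ratio and restricted isometry via entropic descent. arXiv:2609.22568.

\bibitem{BU} G. Byrenheid and T. Ullrich. Optimal sampling recovery of mixed order Sobolev embeddings via discrete Littlewood--Paley type characterizations. arXiv:1603.04809.

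\bibitem{DT} F. Dai and V. Temlyakov. Random points are good for universal discretization. arXiv:2301.12536.

\bibitem{DTsurvey} F. Dai and V. Temlyakov. A survey on sampling recovery. arXiv:2601.08787.

\bibitem{Dung} D. D\~ung. Optimal sampling recovery of functions with mixed smoothness. arXiv:2612.06814.

\bibitem{DTU} D. D\~ung, V. Temlyakov and T. Ullrich. \emph{Hyperbolic Cross Approximation}. Birkh\"auser, 2018.

\bibitem{GT} A. Gasnikov and V. Temlyakov. Some lower bounds for optimal sampling recovery of functions with mixed smoothness. arXiv:2412.02797.

\bibitem{GMM} V. Guruswami, P. Manohar and J. Mosheiff. $\ell_p$-spread and restricted isometry properties of random sparse biregular matrices. \emph{Computational Complexity Conference}, 2022.

\bibitem{JUV} T. Jahn, T. Ullrich and F. Voigtlaender. Sampling numbers of smoothness classes via $\ell^1$-minimization. arXiv:2212.00445.

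\bibitem{KNU} B. K\"a{\ss}emodel, S. Neumayer and T. Ullrich. Sparse grids corrected by digital nets: optimal explicit sampling recovery of functions with bounded mixed derivative in $L_p$. arXiv:2612.04302.

\bibitem{KPUU} D. Krieg, K. Pozharska, M. Ullrich and T. Ullrich. Sampling recovery in $L_2$ and other norms. arXiv:2305.07539.

\bibitem{KS} D. Krieg and M. Sonnleitner. Random points are optimal for the approximation of Sobolev functions. \emph{IMA J. Numer. Anal.} 44, 2024.

\bibitem{KUsurvey} D. Krieg and M. Ullrich. Approximation of functions: optimal sampling and complexity. arXiv:2602.02066.

\bibitem{Mendelson} S. Mendelson. Learning without concentration. \emph{J. ACM} 62, 2015.

\bibitem{Tropp} J. A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.

\bibitem{Vybiral} J. Vyb\'iral. Function spaces with dominating mixed smoothness. \emph{Dissertationes Math.} 436, 2006.

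\bibitem{Woj} P. Wojtaszczyk. Greedy algorithm for general biorthogonal systems. \emph{J. Approx. Theory} 107, 2000.

\end{thebibliography}
\end{document}
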